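\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\hc}{\mathbf{hc}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Qrel}{\mathsf Q^{\mathrm{rel}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Com}{Com}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
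\newtheorem{example}[lemma]{Example}

\title{The local motivic DT/PT correspondence via shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Davison and Ricolfi for the virtual motive of the Quot scheme of points of the ideal of a line in $\A^3$, relative to the symmetric product of $\A^3$. Both sides of the formula are invariant under two families of polynomial shears, and we show that an invariant class is determined by its projection to a coordinate plane. Over the plane, the formula reduces to counting block triangular matrices. The correspondence for a smooth curve in any smooth $3$-fold follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $L\subset\A^3$ be the line $x=y=0$, and let $Q^n_L$ be the Quot scheme of length $n$ quotients of its ideal. Davison and Ricolfi \cite{DR} realised $Q^n_L$ as a critical locus and computed its virtual motive relative to the Hilbert--Chow map
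\[
\hc\colon Q^n_L\to\Sym^n\A^3.
\]
The answer is a product of two series. One comes from points and refines the partition function of Behrend, Bryan and Szendr\H{o}i \cite{BBS}. The other comes from stable pairs on $L$. This is the local motivic DT/PT correspondence.

The proof in \cite{DR}, which is the only one we know of, imports the critical structure from the resolved conifold \cite{NN}. It stratifies $\Sym^n\A^3$ one coordinate at a time, and factorises the vanishing cycle on each stratum using the Thom--Sebastiani theorem and vanishing cycles equivariant under symmetric groups. The two punctual series that remain are extracted from the partition functions of $\A^3$ and of the conifold \cite{BBS,MMNS}.

Our proof of the relative formula uses none of these ingredients. The potential is linear in a set of variables that includes the matrix of $y$, so the computation becomes linear algebra once we push forward along
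\[
\pi\colon\A^3\to\A^2,\qquad (x,y,z)\mapsto(x,z).
\]
The main observation is that \emph{this pushforward loses nothing}. Certain shears of $\A^3$ lift to symmetries of the potential, and Lagrange interpolation shows that $\pi_!$ is injective on classes invariant under them (Proposition \ref{rigid}). Beyond elementary facts on Grothendieck rings and quiver moduli, we need only the Denef--Loeser formula, equivariant resolution of singularities and the Bia{\l}ynicki-Birula decomposition.

\subsection{Main results}
We prove the three theorems stated in the introduction of \cite{DR}, in the same rings and with the same sign conventions.

\begin{thm}\label{A}
The scheme $Q^n_L$ is the critical locus of a regular function on a smooth variety.
\end{thm}

The function is written down in \eqref{f}. Its motivic vanishing cycle defines the series
\[
\Qrel=\sum_{n\ge0}(-1)^n\bigl[Q^n_L\xrightarrow{\hc}\Sym^n\A^3\bigr]_\vir .
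\]
Let $\Delta_m\colon\A^3\to\Sym^m\A^3$ be the small diagonal, and put
\[
\Omega_m=(-1)^m\LL^{-\frac32}\,\frac{\LL^{\frac m2}-\LL^{-\frac m2}}{\LL^{\frac12}-\LL^{-\frac12}}.
\]

\begin{thm}\label{B}
The series $\Qrel$ has trivial monodromy, and in the convolution ring $\M_{\Sym(\A^3)}$ one has
\[
\Qrel=\Exp_\cup\Bigl(\sum_{m\ge1}\Omega_m\,\Delta_{m!}[\A^3]\Bigr)\cdot
\Exp_\cup\Bigl(-\LL^{-\frac12}\Delta_{1!}[L]\Bigr).
\]
\end{thm}

Let $\mathsf F(t)$ be the generating series of the virtual motives of the fibres $\hc^{-1}(n\cdot0)$. For a smooth variety $T$ of dimension at most $3$, let $\mathsf Z_T(t)=\sum_n[\Hilb^nT]_\vir t^n$ be the series of \cite{BBS}. Given a smooth curve $C$ in a smooth quasi-projective $3$-fold $\Y$, the virtual motives of the Quot schemes $Q^n_C$ of its ideal are defined in \cite[\S5.2]{DR}, through the power structure, by
\begin{equation}\label{global}
\mathsf Q_{C/\Y}(-t)=\sum_{n\ge0}[Q^n_C]_\vir(-t)^n=\mathsf Z_{\Y\setminus C}(-t)\cdot\mathsf F(-t)^{[C]}.
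\end{equation}
For smooth $T$ we write $[T]_\vir=\LL^{-\dim T/2}[T]$.

\begin{thm}\label{C}
One has $\mathsf Q_{C/\Y}=\mathsf Z_\Y\cdot\mathsf Z_C$, that is,
\[
[Q^n_C]_\vir=\sum_{j=0}^n\,[\Hilb^{n-j}\Y]_\vir\,[\Sym^jC]_\vir .
\]
Equivalently, $\mathsf Q_{C/\Y}(-t)=\Exp\bigl(-t[\Y]_\vir\Exp(-t[\mathbb P^1]_\vir)-t[C]_\vir\bigr)$.
\end{thm}

\subsection{Related work}
The computation over the plane adapts known methods. Lemma \ref{circle} is a relative form of \cite[Thm.~B.1]{BBS}, and we follow the strategy of that proof. Proposition \ref{wall} combines dimensional reduction \cite{BBS,Mor} with the usual recursion for framed objects \cite{BBS,Moz}. Ricolfi \cite{Thesis} had already reduced the absolute formula to an identity for sheaves on $\A^2$, and Gholampour and Kool \cite{GK} proved a related wall-crossing for Euler characteristics. Proposition \ref{FF} is a relative form of the Feit--Fine formula \cite{FF}; compare the count by Jordan type in \cite{BM}. Lemma \ref{adhm} is a variant of the ADHM argument in \cite[Ch.~2]{Nak}. The same quiver underlies the categorical correspondence of P\u{a}durariu and Toda \cite{PT}.

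Interpolation by shears is the classical way of moving finite subsets of affine space. Lifts of divergence-free vector fields preserving the three-loop potential appear, for a different purpose, in \cite{Surf}. What we believe to be new is the use of such symmetries to recover a relative motive from its projection.

\subsection{Organisation of contents}
Section \ref{s2} fixes notation and proves the one fact about vanishing cycles that we need. Section \ref{s3} contains the proof of Theorem \ref{A} and the argument with shears. Section \ref{s4} is the computation over the plane. Theorems \ref{B} and \ref{C} are deduced in Section \ref{s5}.

\section{Background material}\label{s2}

\subsection{Motivic weights}
We work over $\C$. For a variety $S$, put
\[
\M_S^\loc=K_0(\mathrm{Var}_S)\bigl[\LL^{-\frac12},(\LL^i-1)^{-1}: i\ge1\bigr].
\]
As in \cite{DR}, $\M_S$ is the image of $K_0(\mathrm{Var}_S)[\LL^{-1/2}]$ in this ring. It is the part with trivial monodromy of the group $\M_S^{\hat\mu}$. The latter is generated by $S$-varieties with an action of some $\mu_m$, and a linear action on the fibres of a vector bundle is identified there with the trivial action.

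Constructible sets over $S$ have classes, and these are preserved by bijections over $S$ with constructible graph. A constructible family of $r$-dimensional affine subspaces of a vector space has $\LL^r$ times the class of its base. Pushforward along an injective morphism is injective. For a function $f$ on a constructible set $W$ over $S$ we write
\[
\langle W,f\rangle=[f^{-1}(0)\to S]-[f^{-1}(1)\to S].
\]
We use two counting rules.

\begin{itemize}
\item[(R1)] If $f(w,e)=f_0(w)+\ell_w(e)$ on $W\times\A^r$, with each $\ell_w$ linear, then
\[
\langle W\times\A^r,f\rangle=\LL^r\bigl\langle\{w:\ell_w=0\},f_0\bigr\rangle .
\]
Indeed, where $\ell_w\neq0$ both level sets are affine hyperplanes, and they cancel.

\item[(R2)] Let $A\subset\End(\C^n)$ be a unital subalgebra. Suppose that $\GL_n$ acts on $W$ over $S$, and that $W\to\GL_n/A^\times$ is an equivariant constructible map with fibre $W'$. Then
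\[
[W]/[\GL_n]=[W']/[A^\times]\quad\text{in }\M^\loc_S .
\]
Indeed, $A^\times$ is an extension of a product of general linear groups by a unipotent group, so its class is invertible and $\GL_n\to\GL_n/A^\times$ is Zariski locally trivial.
\end{itemize}
In particular (R2) applies to the Grassmannian of $k$-planes in $\C^{k+l}$, for which $[A^\times]=\LL^{kl}[\GL_k][\GL_l]$.

\subsection{Series over symmetric products}
Let $S=\coprod_{n\ge0}S_n$ be a graded commutative monoid, such as $\Sym(\A^d)=\coprod_n\Sym^n\A^d$. Then $\M_S=\prod_n\M_{S_n}$ is a ring under convolution, which is the product denoted $\boxtimes_\cup$ in \cite{DR}. For $\mathsf A=\sum_n\mathsf A_n$ and $c\in\M_\C$, we put $\mathsf A(c)=\sum_nc^n\mathsf A_n$. We write $\mathsf A^{[m]}$ for the pushforward of $\mathsf A$ along $\gamma\mapsto m\gamma$. Both operations are ring homomorphisms, and
\begin{equation}\label{rescale}
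(\mathsf A^{[m]})(c)=\mathsf A(c^m)^{[m]}.
\end{equation}

For a subvariety $T\subset\A^d$ let $\zeta_T=\sum_k[\Sym^kT\to\Sym^k\A^d]$, and set $\kappa=-\LL^{1/2}$. By its definition, $\Exp_\cup$ takes sums to products and satisfies
\[
\Exp_\cup\bigl(\kappa^r\Delta_{m!}[T]\bigr)=\zeta_T(\kappa^r)^{[m]}\qquad(r\in\mathbb Z).
\]
Since $\Omega_m=\sum_{j=0}^{m-1}\kappa^{2j-2-m}$, Theorem \ref{B} is the identity
\begin{equation}\label{product}
\Qrel=\zeta_L(\kappa^{-1})\prod_{m\ge1}\prod_{j=0}^{m-1}\zeta_{\A^3}(\kappa^{2j-2-m})^{[m]} .
\end{equation}

We identify $\A^2$ with the plane $y=0$, which contains $L$, and also write $\pi$ for the induced maps of symmetric products. Totaro's lemma \cite[Lemma 4.4]{Got} holds in the relative form
\begin{equation}\label{totaro}
\pi_!\zeta_{\A^3}=\zeta_{\A^2}(\LL).
\end{equation}
Indeed, take the stratum of cycles $\sum m_ip_i\in\Sym^k\A^2$ with given multiplicities, and pass to the Galois cover on which the $p_i$ are ordered. There the fibre of $\pi$ is $\prod_i\Sym^{m_i}\A^1=\A^k$, and the Galois group acts linearly by permuting the factors. The quotient is a vector bundle of rank $k$ over the stratum.

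\subsection{Vanishing cycles and circle actions}
Let $f$ be a nonconstant function on a smooth connected variety $U$. Let $h\colon\tilde U\to U$ be a log resolution of $f^{-1}(0)$ that is an isomorphism elsewhere, and write $\operatorname{div}(fh)=\sum N_iE_i$. Put $E_I=\bigcap_{i\in I}E_i$, with $E_\emptyset=\tilde U$, and $E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i$.

For $I\ne\emptyset$, let $m_I=\gcd_{i\in I}N_i$ and $D_I=\sum_{i\in I}(N_i/m_I)E_i$. As a section of $\mathcal O(-m_ID_I)$, the function $fh$ defines a function $f_I$ on the total space of $\mathcal O(D_I)|_{E_I^\circ}$, of degree $m_I$ in the fibres. The level set $\tilde E_I^\circ=f_I^{-1}(1)$ is a $\mu_{m_I}$-torsor over $E_I^\circ$. By Denef and Loeser \cite[\S\S3.3--3.5]{DL}, the nearby cycle
\[
[\psi_f]=\sum_{I\ne\emptyset}(1-\LL)^{|I|-1}[\tilde E_I^\circ]\in\M_U^{\hat\mu}
\]
does not depend on $h$. It is therefore compatible with isomorphisms, with open restriction and with taking the product with a smooth variety. The vanishing cycle $[\phi_f]=[\psi_f]-[f^{-1}(0)]$ is supported on $\crit(f)$. For a morphism $\rho\colon\crit(f)\to S$ one sets
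\[
[\crit(f)\to S]_\vir=\LL^{-\dim U/2}\rho_![-\phi_f].
\]

\begin{lemma}\label{circle}
Suppose that $U$ is quasi-projective, that $\Gm$ acts on it with $f(s\cdot p)=sf(p)$, and that $\lim_{s\to0}s\cdot p$ exists for every $p\in U$. Then for every invariant morphism $\tau\colon U\to S$ we have
\[
\tau_![-\phi_f]=\langle U,f\rangle\in\M_S .
\]
\end{lemma}

\begin{proof}
All classes are taken over $S$. By functorial resolution \cite[Ch.~3]{Kol}, we may take $h$ projective and equivariant. Then each $E_i$ is invariant, and limits exist in $\tilde U$.

We first remove the monodromy. The action lifts to $\mathcal O(D_I)$, and $f_I$ has weight one. Let $s\in\Gm$ now act as the lift of $s^{-m_I}$ followed by fibrewise multiplication by $s$. This new action preserves $\tilde E_I^\circ$ and its map to $S$, and it extends the action of $\mu_{m_I}$. The complement of the fixed locus in any $\Gm$-variety can be cut into invariant pieces $B\times\Gm$, with action $s(b,t)=(b,s^rt)$ for some $r\neq0$. (On an invariant affine open set, choose a homogeneous rational function $t$ whose weight generates the group of weights, and shrink until $t$ is a unit.) The map from such a piece to $S$ factors through $B$. The piece is the complement of the zero section in a line bundle with linear $\mu_{m_I}$-action, so it has class $(\LL-1)[B]$, as does its quotient by $\mu_{m_I}$. Hence $[\tilde E_I^\circ]=[E_I^\circ]$.

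The action identifies $E_\emptyset^\circ$ with $\Gm\times f^{-1}(1)$. Summing over all $I$, including $\emptyset$, we obtain
\begin{equation}\label{alt}
(1-\LL)\bigl(\tau_![\psi_f]-[f^{-1}(1)]\bigr)=\sum_I(1-\LL)^{|I|}[E_I^\circ]=\sum_I(-\LL)^{|I|}[E_I]
\end{equation}
in $\M_S$. As $1-\LL$ is not a zero divisor there, it suffices to show that the last sum vanishes.

By Bia{\l}ynicki-Birula \cite[Thm.~4.1]{BB}, each $E_I$ is a disjoint union of Zariski locally trivial affine space bundles over its fixed components, the rank being the number of positive tangent weights. The bundle maps send a point to its limit, so they are maps over $S$. Cut the fixed locus of $\tilde U$ into connected pieces $F$ on which the set $J=\{i:p\in E_i\}$ is constant. Let $d$ be the number of positive weights on $T_p\tilde U$ for $p\in F$, and let $w_i$ be the weight on the normal line of $E_i$. Then $F$ contributes
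\[
\LL^d[F]\sum_{I\subset J}(-\LL)^{|I|}\,\LL^{-\#\{i\in I:\,w_i>0\}}
\]
to \eqref{alt}. The leading term of $fh$ at $p$ has weight one, so $\sum_{i\in J}N_iw_i=1$, and some $w_i$ is positive. For this $i$, the terms indexed by $I$ and $I\sqcup\{i\}$ cancel.
\end{proof}

\section{The local model and its symmetries}\label{s3}

\subsection{The critical structure}
Let $R_n$ be the vector space of tuples $(X,Y,Z,u,v,\lambda)$, where $X,Y,Z$ are $n\times n$ matrices, $u,v$ are column vectors and $\lambda$ is a row vector. Let $R_n^{\mathrm{st}}$ be the open set on which $u$ and $v$ generate $\C^n$ under $X,Y,Z$. By \cite{King}, it is a principal $\GL_n$-bundle over a smooth variety $U_n$ of dimension $2n^2+3n$, which is projective over the affine quotient $R_n/\!\!/\GL_n$. Consider the invariant function
\begin{equation}\label{f}
\begin{split}
f_n&=\Tr\bigl(Z[X,Y]\bigr)+\lambda(Xv-Yu)\\
&=\Tr\bigl(Y([Z,X]-u\lambda)\bigr)+\lambda Xv\\
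&=\Tr\bigl(X([Y,Z]+v\lambda)\bigr)-\lambda Yu .
\end{split}
\end{equation}

\begin{remark}
The pair $(U_n,f_n)$ is the chart of \cite[\S3.4]{DR}, where the six variables are called $a_1'',a_2'',b_1'',a_1',a_2',b_1'$. So the virtual motive that we compute is the one defined there.
\end{remark}

\begin{lemma}\label{adhm}
Over any commutative ring, the equations $[Z,X]=u\lambda$ and $\lambda X=0$ imply that $\lambda Z^ju=0$ and $\lambda Z^jX=0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We have $\lambda Z^ju=\Tr(Z^j[Z,X])=0$. Then $\lambda Z^{j+1}X=\lambda Z^j(XZ+u\lambda)$ vanishes by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{f}, the scheme $\crit(f_n)$ is cut out by
\[
[X,Y]=0,\quad Xv=Yu,\quad [Z,X]=u\lambda,\quad [Z,Y]=v\lambda,\quad \lambda X=\lambda Y=0 .
\]
Take a stable solution over any $\C$-algebra. Apply Lemma \ref{adhm} to $(X,u)$ and to $(Y,v)$. It shows that the $Z$-invariant submodule $\bigcap_{j\geq0}\ker(\lambda Z^j)$ contains $u$, $v$ and the images of $X$ and $Y$. By stability it is the whole module, so $\lambda=0$.

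Thus $\crit(f_n)\subset U_n$ represents rank $n$ vector bundles with an action of $\C[x,y,z]$ and two generators satisfying $xv=yu$. The ideal $(x,y)$ is presented by two generators and this single relation. Hence $\crit(f_n)=Q^n_L$ as schemes.
\end{proof}

Under this identification, $\hc$ sends a point to the joint spectrum of $(X,Y,Z)$.

\subsection{Shears}
Fix $n\ge1$. Let $G_k\cong\A^k$ be the additive group of polynomials $q\in\C[x]$ of degree less than $k$. The groups $G_n$ and $H=\mathbb G_a^2$ act on $\A^3$, fixing $L$ pointwise, by
\[
g_q(x,y,z)=(x,\;y+xq(x),\;z),\qquad h_{a,b}(x,y,z)=(x+y(a+bz),\;y,\;z).
\]

\begin{definition}
A class $\alpha\in\M^{\hat\mu}_{\Sym^n\A^3}$ is \emph{shear invariant} if, for $\Gamma=G_n$ and for $\Gamma=H$, its pullbacks to $\Gamma\times\Sym^n\A^3$ along the action and along the projection agree.
\end{definition}

\begin{lemma}\label{inv}
The class $\hc_![-\phi_{f_n}]$ is shear invariant.
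\end{lemma}

\begin{proof}
Put $P=YZ+ZY+v\lambda-(\lambda v)\,\mathrm{Id}$. Let $G_n$ and $H$ act on $R_n$ by
\begin{align*}
g_q&\colon\quad Y\mapsto Y+Xq(X),&v&\mapsto v+q(X)u,\\
h_{a,b}&\colon\quad X\mapsto X+aY+\tfrac b2P,&u&\mapsto u+av+bZv,
\end{align*}
leaving the other variables unchanged. The second line of \eqref{f} shows that $g_q$ preserves $f_n$, since $\Tr(Xq(X)[Z,X])=0$. The third line shows that $h_{a,b}$ does too, since $\Tr(Y([Y,Z]+v\lambda))=\lambda Yv$ and
\[
\Tr\bigl(P([Y,Z]+v\lambda)\bigr)=\lambda(YZ+ZY)v+\lambda[Y,Z]v+(\lambda v)^2-(\lambda v)^2=2\lambda YZv .
\]
Here we used $\Tr((YZ+ZY)[Y,Z])=0$.

Both actions commute with $\GL_n$, and neither changes the subspace generated by $u$ and $v$, so they descend to $U_n$. On the critical locus $\lambda=0$ and the matrices commute, so the joint spectrum is moved by the corresponding shear of $\A^3$. Thus the automorphism $(g,p)\mapsto(g,gp)$ of $\Gamma\times U_n$ preserves the function $f_n(p)$, hence also its vanishing cycle $[\Gamma\xrightarrow{\mathrm{id}}\Gamma]\boxtimes[\phi_{f_n}]$. Pushing forward along $\mathrm{id}\times\hc$ gives the claim.
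\end{proof}

\subsection{Recovering a class from its projection}

\begin{prop}\label{rigid}
If $\alpha\in\M^{\hat\mu}_{\Sym^n\A^3}$ is shear invariant and $\pi_!\alpha=0$, then $\alpha=0$.
\end{prop}

\begin{proof}
Let $\Sigma_k\subset\Sym^n\A^3$ be the set of cycles whose support has exactly $k$ points off $L$. It is empty for $k>n$. We show that $\alpha|_{\Sigma_k}=0$ by descending induction on $k$.

Let $\Sigma_k^\circ\subset\Sigma_k$ be the subset where these $k$ points have distinct nonzero $x$-coordinates, and let $T_k=\Sigma_k^\circ\cap\Sym^n\A^2$. A cycle $\gamma$ lying over $\delta\in T_k$ has at least $k$ points off $L$. It has exactly $k$ if and only if it is obtained from $\delta$ by moving each point off $L$, with its full multiplicity, in the $y$-direction. By Lagrange interpolation, this means that $\gamma=g_q\delta$ for a unique $q\in G_k$. So the action gives a bijection over $T_k$,
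\[
G_k\times T_k\longrightarrow\Sigma_k\cap\pi^{-1}(T_k)=\Sigma_k^\circ .
\]
By invariance, it identifies $\alpha|_{\Sigma_k^\circ}$ with the pullback of $\alpha|_{T_k}$. By induction, $\alpha$ vanishes on the rest of $\pi^{-1}(T_k)$. Therefore
\[
0=(\pi_!\alpha)|_{T_k}=\LL^k\,\alpha|_{T_k},
\]
and so $\alpha$ vanishes on $\Sigma_k^\circ$.

It remains to cover $\Sigma_k$ by finitely many translates of $\Sigma_k^\circ$. For $p=(x,y,z)$ and a constant $c$, the first coordinate of $h_{a,b}g_c(p)$ is
\[
\xi_p=x+(y+cx)(a+bz).
\]
As a polynomial in $a,b,c$, it has $x,y,xz,yz$ among its coefficients. For $p\notin L$ it is therefore nonzero and determines $p$. So if $p_1,\dots,p_k$ are distinct points off $L$, the polynomial $\prod_i\xi_{p_i}\prod_{i<j}(\xi_{p_i}-\xi_{p_j})$ is nonzero. It has degree at most $n^2$ in each variable, so it does not vanish on all of the grid $\{0,\dots,n^2\}^3$. Hence the finitely many sets $(h_{a,b}g_c)^{-1}\Sigma_k^\circ$, with $(a,b,c)$ in this grid, cover $\Sigma_k$. By invariance, $\alpha$ vanishes on each of them.
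\end{proof}

\section{Relative DT theory over the plane}\label{s4}

In this section we compute the projection to $\Sym(\A^2)$ of
\[
\mathsf q=\Qrel(\kappa)=\sum_{n\ge0}\LL^{-n^2-n}\,\hc_![-\phi_{f_n}].
\]

\subsection{Wall-crossing}
We need a base that makes sense when $X$ and $Z$ do not commute. Let $S_n$ be the affine space of polynomials in $s_1,s_2$ of degree at most $n$ with constant term $1$. Then $S=\coprod_nS_n$ is a monoid under multiplication. We regard every set of matrices below as lying over $S$ through
\[
\tau(X,Z)=\det(1+s_1X+s_2Z),
\]
which is multiplicative on block triangular pairs. For commuting pairs, $\tau$ is the image of the joint spectrum under the homomorphism
\[
\Sym(\A^2)\to S,\qquad\sum_i(x_i,z_i)\mapsto\prod_i(1+s_1x_i+s_2z_i).
\]
This map is injective in each degree by unique factorisation. We may therefore view classes over $\Sym(\A^2)$ as classes over $S$.

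Let $\Com_n$ be the variety of commuting pairs $(X,Z)$ of $n\times n$ matrices, and put $\mathsf C=\sum_n[\Com_n]/[\GL_n]$.

\begin{prop}\label{wall}
The class $\pi_!\mathsf q$ has trivial monodromy, and $\pi_!\mathsf q\cdot\mathsf C=\zeta_L\cdot\mathsf C(\LL)$ in $\M_S^\loc$.
\end{prop}

\begin{proof}
Let $\Gm$ act on $R_n$ by scaling $Y$ and $v$. Then $f_n$ has weight one and $\tau$ is invariant. Limits at $0$ exist in $R_n$, hence in its affine quotient, and hence in $U_n$ by properness. Lemma \ref{circle} gives
\begin{equation}\label{qU}
\pi_!\mathsf q_n=\LL^{-n^2-n}\langle U_n,f_n\rangle=\LL^{-n^2-n}\,\frac{\langle R_n^{\mathrm{st}},f_n\rangle}{[\GL_n]},
\end{equation}
the case $n=0$ being trivial. On all of $R_n$, rule (R1) for the variables $(Y,v)$ gives
\begin{equation}\label{RB}
\langle R_n,f_n\rangle=\LL^{n^2+n}[B_n],\qquad B_n=\{(X,Z,u,\lambda):[Z,X]=u\lambda,\ \lambda X=0\}.
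\end{equation}
We show that both sides of the proposed identity equal $\mathsf B=\sum_n[B_n]/[\GL_n]$. Throughout, $n=k+l$.

\smallskip
\emph{The DT side.} Stratify $R_n$ by the dimension $k$ of the subspace generated by $u$ and $v$ under $X,Y,Z$, and use (R2) to take this subspace to be $\C^k$. A point then consists of a point of $R_k^{\mathrm{st}}$, three $l\times l$ diagonal blocks $X_2,Y_2,Z_2$, three off-diagonal $k\times l$ blocks, and the last $l$ entries of $\lambda$. In these terms
\[
f_n=f_k+\Tr(Y_2[Z_2,X_2]).
\]
Applying (R1) to $Y_2$, we get
\[
\frac{\langle R_n,f_n\rangle}{[\GL_n]}=\sum_{k+l=n}\frac{\LL^{3kl+l+l^2}\,\langle R_k^{\mathrm{st}},f_k\rangle\,[\Com_l]}{\LL^{kl}[\GL_k][\GL_l]} .
\]
Since $2kl+l+l^2=(n^2+n)-(k^2+k)$, equations \eqref{qU} and \eqref{RB} turn this into $\mathsf B=\pi_!\mathsf q\cdot\mathsf C$.

\smallskip
\emph{The PT side.} Stratify $B_n$ by the dimension $l$ of $K=\bigcap_{j\geq0}\ker(\lambda Z^j)$, and use (R2) to take $K=\C^l$. By Lemma \ref{adhm},
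\[
X=\begin{pmatrix}X_1&X'\\0&0\end{pmatrix},\quad
Z=\begin{pmatrix}Z_1&Z'\\0&Z_2\end{pmatrix},\quad
u=\begin{pmatrix}u_1\\0\end{pmatrix},\quad
\lambda=\begin{pmatrix}0&\lambda_2\end{pmatrix}.
\]
For such a tuple, the condition $K=\C^l$ says that $\lambda_2,\lambda_2Z_2,\dots,\lambda_2Z_2^{k-1}$ is a basis. This basis and the spectrum of $Z_2$ identify the set of pairs $(Z_2,\lambda_2)$ with $\GL_k\times\Sym^kL$. The equations of $B_n$ become $[Z_1,X_1]=0$ and
\[
Z_1X'-X'Z_2-X_1Z'-u_1\lambda_2=0 .
\]
The latter is a system of $kl$ linear equations in the $2kl+l$ entries of $(X',Z',u_1)$.

These equations are independent. Indeed, a $k\times l$ matrix $\eta$ that is trace-orthogonal to every value of the left side satisfies $\eta Z_1=Z_2\eta$ and $\lambda_2\eta=0$. Then $\lambda_2Z_2^j\eta=0$ for all $j$, and so $\eta=0$. It follows that
\[
\frac{[B_n]}{[\GL_n]}=\sum_{k+l=n}\frac{\LL^{kl+l}\,[\GL_k]\,[\Sym^kL]\,[\Com_l]}{\LL^{kl}[\GL_k][\GL_l]},
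\]
which says that $\mathsf B=\zeta_L\cdot\mathsf C(\LL)$.
\end{proof}

\subsection{Commuting matrices}
For a unital subalgebra $A\subset\End(\C^n)$, let $D(A)$ be the set of commuting pairs $(X,Z)\in A^2$ with $Z$ diagonalisable.

\begin{lemma}\label{radical}
Let $A=A_0\oplus J$, where $A_0$ is a unital subalgebra and $J$ is a nilpotent ideal. Then there is a constructible bijection $D(A_0)\times J\to D(A)$ over $D(A_0)$. In particular, $[D(A)]/[A^\times]=[D(A_0)]/[A_0^\times]$ over $D(A_0)$.
\end{lemma}

\begin{proof}
Given $(X_0,Z_0)\in D(A_0)$, write $J=J'\oplus J''$, where $J'$ and $J''$ are the kernel and image of the diagonalisable operator $[Z_0,-]$. We claim that
\[
j'+j''\longmapsto(1+j'')\,(X_0+j',\,Z_0)\,(1+j'')^{-1}
\]
is a bijection from $J$ to the fibre over $(X_0,Z_0)$.

Let $(X,Z)$ lie in this fibre. Let $e_i\in A$ be the spectral projections of $Z$, with images $\bar e_i\in A_0$. Then $g=\sum e_i\bar e_i$ lies in $1+J$ and satisfies $Zg=gZ_0$. The elements with these two properties form the coset $g(1+J')$. Since $J'J'\subset J'$ and $J''J'\subset J''$, this coset contains exactly one element $1+j''$ of $1+J''$. Finally, $(1+j'')^{-1}X(1+j'')$ lifts $X_0$ and commutes with $Z_0$, so it equals $X_0+j'$ for a unique $j'\in J'$.
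\end{proof}

\begin{prop}\label{FF}
In $\M^\loc_{\Sym(\A^2)}$ one has
\[
\mathsf C(\LL)=\mathsf C\cdot\prod_{m\ge1}\prod_{j=0}^{m-1}\zeta_{\A^2}(\LL^j)^{[m]} .
\]
\end{prop}

\begin{proof}
Put $D_n=D(\End\C^n)$ and $\mathsf D=\sum_n[D_n]/[\GL_n]$. We prove that
\begin{equation}\label{CD}
\mathsf C=\prod_{m\ge1}\mathsf D^{[m]},\qquad\mathsf D(\LL)=\zeta_{\A^2}\cdot\mathsf D .
\end{equation}
Iterating the second identity gives $\mathsf D(\LL^m)=\mathsf D\prod_{j=0}^{m-1}\zeta_{\A^2}(\LL^j)$. The proposition then follows from the first identity and \eqref{rescale}.

For the first identity, stratify $\Com_n$ by the conjugacy class of the nilpotent part $N$ of $Z$, and use (R2) to fix $N$. The pair $(X,Z-N)$ then ranges over $D(A)$, where $A$ is the centraliser of $N$. Write $\C^n=\bigoplus_m\C^{a_m}\otimes\C[\epsilon]/(\epsilon^m)$, with $N$ acting as $\epsilon$. Then $A$ is the direct sum of its radical and $A_0=\prod_m\End(\C^{a_m})$, and $\C^{a_m}$ occurs $m$ times as a composition factor of the $A$-module $\C^n$. By Lemma \ref{radical}, the stratum contributes $\prod_m([D_{a_m}]/[\GL_{a_m}])^{[m]}$. Summing over all sequences $(a_m)$ gives the identity.

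For the second, note that $\mathsf D(\LL)=\sum_n[D_n\times\C^n]/[\GL_n]$. Stratify the triples $(X,Z,w)$ by the dimension $k$ of $\C[X,Z]w$, and use (R2) to take this subspace to be $\C^k$. Lemma \ref{radical}, for the algebra of matrices preserving $\C^k$, shows that the stratum contributes
\[
\frac{[\{(X_1,Z_1,w)\in D_k\times\C^k: w\text{ is cyclic}\}]}{[\GL_k]}\cdot\frac{[D_{n-k}]}{[\GL_{n-k}]} .
\]
The first factor is the class of the locus in $\Hilb^k\A^2$ where $z$ acts diagonalisably. The corresponding subschemes are the disjoint unions of effective divisors on lines $z=\text{const}$. Each cycle underlies exactly one of them, so this locus maps bijectively to $\Sym^k\A^2$.
\end{proof}

\section{The correspondence}\label{s5}

\subsection{The local formula}

\begin{proof}[Proof of Theorem \ref{B}]
Apply the automorphism $\mathsf A\mapsto\mathsf A(\kappa)$ to \eqref{product}. By \eqref{rescale}, we must show that $\mathsf q$ equals
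\[
\mathsf p=\zeta_L\prod_{m\ge1}\prod_{j=0}^{m-1}\zeta_{\A^3}(\LL^{j-1})^{[m]} .
\]
The series $\mathsf C$ has constant term $1$, so it is invertible. Propositions \ref{wall} and \ref{FF}, followed by \eqref{totaro}, give
\[
\pi_!\mathsf q=\zeta_L\prod_{m\ge1}\prod_{j=0}^{m-1}\zeta_{\A^2}(\LL^{j})^{[m]}=\pi_!\mathsf p .
\]
Both ends lie in the subring $\M_{\Sym(\A^2)}$, so the equality holds there.

Each $\mathsf p_n$ is a $\mathbb Z[\LL^{\pm1}]$-linear combination of classes of maps
\[
\Sym^{k_0}L\times\prod_{i\geq1}\Sym^{k_i}\A^3\to\Sym^n\A^3,\qquad(\gamma_i)\mapsto\gamma_0+\sum_{i\ge1}m_i\gamma_i .
\]
These maps are equivariant for $G_n$ and $H$, so $\mathsf p_n$ is shear invariant. So is $\mathsf q_n$, by Lemma \ref{inv}. Proposition \ref{rigid}, applied to $\mathsf q_n-\mathsf p_n$, gives $\mathsf q=\mathsf p$. In particular $\mathsf q$ has trivial monodromy.
\end{proof}

\begin{example}
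For $n=1$ the Quot scheme is the blow-up of $\A^3$ along $L$, whose class over $\A^3$ is $[\A^3]+\LL[L]$. The theorem gives $\mathsf q_1=\LL^{-1}[\A^3]+[L]$. So the virtual motive $\LL^{-1/2}\mathsf q_1$ is $\LL^{-3/2}$ times the class of the blow-up, as expected for a smooth $3$-fold.
\end{example}

\subsection{Curves in $3$-folds}
To recognise the point factor as $\mathsf Z_\Y$, we use the formula of \cite[\S4]{BBS}: for every smooth quasi-projective $3$-fold $T$,
\begin{equation}\label{bbs}
\mathsf Z_T(-t)=\Exp\bigl([T]\,\Omega(t)\bigr),\qquad
\Omega(t)=\sum_{m\ge1}\Omega_mt^m=\frac{-\LL^{-\frac32}t}{(1+\LL^{\frac12}t)(1+\LL^{-\frac12}t)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
A sum of effective cycles is supported at the origin exactly when each summand is. So restriction to such cycles is a ring homomorphism $\M_{\Sym(\A^3)}\to\M_\C[[t]]$. It sends $\Qrel$ to $\mathsf F(-t)$, and it sends $\zeta_T(\kappa^r)^{[m]}$ to $(1-\kappa^rt^m)^{-1}=\Exp(\kappa^rt^m)$ whenever $0\in T$. Thus \eqref{product} gives
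\[
\mathsf F(-t)=\Exp\bigl(\Omega(t)-\LL^{-\frac12}t\bigr).
\]
The power structure satisfies $\Exp(\mathsf A)^{[C]}=\Exp([C]\mathsf A)$. Hence \eqref{global} and \eqref{bbs} give
\[
\mathsf Q_{C/\Y}(-t)=\Exp\bigl([\Y]\,\Omega(t)-\LL^{-\frac12}[C]\,t\bigr)
=\mathsf Z_\Y(-t)\sum_{j\ge0}\LL^{-\frac j2}[\Sym^jC](-t)^j .
\]
The last sum is $\mathsf Z_C(-t)$. The exponential form in the statement follows from the identity $\Omega(t)=-\LL^{-3/2}\,t\Exp(-t[\mathbb P^1]_\vir)$.
\end{proof}

\begin{remark}
Taking Euler characteristics, with $\LL^{1/2}\mapsto-1$, gives $M(-t)^{\chi(\Y)}(1+t)^{-\chi(C)}$, where $M$ is the MacMahon function. By \cite[Prop.~5.1]{Ric}, this is the series of Behrend-weighted Euler characteristics of the schemes $Q^n_C$. So, as in \cite{DR}, the classes defined by \eqref{global} are virtual motives in the sense of \cite{BBS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBS} K.~Behrend, J.~Bryan and B.~Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013), 111--160.

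\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem{BM} J.~Bryan and A.~Morrison, \emph{Motivic classes of commuting varieties via power structures}, arXiv:1206.5864.

\bibitem{DR} B.~Davison and A.~T.~Ricolfi, \emph{The local motivic DT/PT correspondence}, J. London Math. Soc. (2) \textbf{104} (2021), 1384--1432.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Geometry on arc spaces of algebraic varieties}, European Congress of Mathematics (Barcelona, 2000), Vol.~I, Birkh\"auser, 2001, 327--348.

\bibitem{FF} W.~Feit and N.~J.~Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. \textbf{27} (1960), 91--94.

\bibitem{GK} A.~Gholampour and M.~Kool, \emph{Higher rank sheaves on threefolds and functional equations}, arXiv:1706.05246.

\bibitem{Got} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. \textbf{8} (2001), 613--627.

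\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994), 515--530.

\bibitem{Kol} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem{Mor} A.~Morrison, \emph{Motivic invariants of quivers via dimensional reduction}, arXiv:1103.3819.

\bibitem{MMNS} A.~Morrison, S.~Mozgovoy, K.~Nagao and B.~Szendr\H{o}i, \emph{Motivic Donaldson--Thomas invariants of the conifold and the refined topological vertex}, Adv. Math. \textbf{230} (2012), 2065--2093.

\bibitem{Moz} S.~Mozgovoy, \emph{Wall-crossing formulas for framed objects}, arXiv:1104.4335.

\bibitem{NN} K.~Nagao and H.~Nakajima, \emph{Counting invariant of perverse coherent sheaves and its wall-crossing}, Int. Math. Res. Not. (2011), no.~17, 3885--3938.

\bibitem{Nak} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Univ. Lecture Ser. 18, Amer. Math. Soc., 1999.

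\bibitem{PT} T.~P\u{a}durariu and Y.~Toda, \emph{The local categorical DT/PT correspondence}, arXiv:2211.12178.

\bibitem{Thesis} A.~T.~Ricolfi, \emph{Local Donaldson--Thomas invariants and their refinements}, Ph.D. thesis, University of Stavanger, 2017.

\bibitem{Ric} A.~T.~Ricolfi, \emph{Local contributions to Donaldson--Thomas invariants}, Int. Math. Res. Not. (2018), no.~19, 5995--6025.

\bibitem{Surf} \emph{Surface sheaves on Calabi--Yau threefolds III. Behrend weights on singular sections and the period identity}, preprint, arXiv:2612.11202.

\end{thebibliography}

\end{document}
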